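\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\lc}{\lambda_c}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbb E}

\title{Optimal at criticality: what a network of excitable units\\
can and can not promise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leading argument for a critical brain is that an excitable network
discriminates the widest range of stimuli at its phase transition. The
evidence has come from mean-field or tree-like approximations, simulations
and experiments. We give a proof for two-state units on homogeneous networks,
with loops allowed. The 10\%--90\% dynamic range peaks exactly at the critical
coupling $\lc$ whenever $\lc$ is within two percent of its mean-field value.
For response windows near saturation the same holds on every homogeneous
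network with a transition. The unrestricted claim is false: for every window
there are homogeneous networks on which a subcritical coupling wins by an
arbitrarily large margin. The main tool is a sharp inequality that confines
the response at coupling $\lambda$ between the mean-field responses at
$\lambda/\lc$ and at $\lambda$.
\end{abstract}

\section{Seeing a peak and locating it}

Psychophysics began with a mismatch. An animal tells apart intensities that
differ by many orders of magnitude, yet each of its receptors saturates within
one or two. Kinouchi and Copelli \cite{KC} proposed a collective explanation.
Coupling between excitable units amplifies weak stimuli, too much coupling
buries them under spontaneous activity, and the best compromise is the
critical point.

Chialvo \cite{Chialvo} made this a pillar of his case for a brain poised at
criticality. He regarded the optimum as generic across networks, placed it at
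an amplification near one, and called for a demonstration that performance is
best at a critical point. Much support has been gathered. Assis and Copelli
\cite{AC} found the peak in simulations of lattices, and Shew and colleagues
\cite{Shew} saw it in cortical cultures. Larremore, Shew and Restrepo
\cite{LSR} placed it where the largest eigenvalue of the coupling matrix is
one, and Zhang and Pei \cite{ZP} refined this with the non-backtracking
matrix. Both calculations treat the inputs to a unit as independent. There are
also warnings. Simulations of disordered hierarchical networks show a broad
maximum \cite{MM,TCG}, and a finite observation time can move the optimum
\cite{APZL}. We know of no proof, for an interacting network with loops, that
the peak is at the transition. Convergence to mean field would only place it
nearby.

Here we locate the peak exactly, without knowing the critical coupling or the
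critical exponents. Section 2 introduces the network, and Section 3 states
when criticality is optimal and when it is not. Section 4 derives bounds on
the response that hold on all homogeneous networks. Sections 5 and 6 turn them
into a proof of optimality, and Section 7 builds the exceptions. We close with
what remains open.

\section{Response}

A network is a countable set $V$ of units with weights $J(u,v)\ge0$ such that
$J(u,u)=0$ and $\sum_vJ(u,v)=1$. It is \emph{homogeneous} if the permutations
of $V$ that preserve $J$ act transitively. The weights need not be symmetric
or of finite range. Each unit is quiescent or active. A quiescent unit $u$
becomes active at rate
\[
h+\lambda\sum_{v\text{ active}}J(u,v),
\]
and an active unit recovers at rate $r$. Thus $h$ is the \emph{stimulus} and
$\lambda$ the \emph{coupling}, or amplification. We take $r=1$ unless it is
displayed. This is the contact process with spontaneous activation. For $h>0$
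it has a unique stationary state, whose density of active units
$F(\lambda,h)$ is the \emph{response}.

We use two standard consequences of the graphical construction
\cite{Liggett,AJ}. The first is duality. Let $A_t$ be the non-explosive Markov
chain on finite subsets of $V$ in which each $u\in A_t$ is removed at rate $r$
and adds $v$ at rate $\lambda J(u,v)$. For symmetric weights this is an
avalanche, and $T=\int_0^\infty|A_t|\,dt$ is its size. The stationary
probability that all units of $A$ are quiescent is
\begin{equation}\label{dual}
f(A)=\EE_A\,e^{-hT},\qquad\text{so that}\qquad f(\{v\})=1-F
\quad\text{for every }v .
\end{equation}
The second is Harris's inequality $f(A\cup B)\ge f(A)f(B)$, which gives
\begin{equation}\label{harris}
1-F\le \frac{f(A\cup\{v\})}{f(A)}\le1 .
\end{equation}

The response is nondecreasing in $\lambda$. As $h$ runs through $(0,\infty)$
it increases strictly from $\theta(\lambda)$ to $1$, where
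$\theta(\lambda)<1$ is the probability that the chain started from one unit
survives forever. We call $\theta$ the \emph{spontaneous activity}. The
critical coupling is $\lc=\inf\{\lambda:\theta(\lambda)>0\}$.

Conditioning on the first jump gives $f(\emptyset)=1$ and $\cL f=0$, where
$\cL=\cL_{\lambda,r,h}$ is
\[
\cL\varphi(A)=\lambda\!\!\sum_{u\in A,\,v\notin A}\!\!J(u,v)
[\varphi(A\cup\{v\})-\varphi(A)]
+r\sum_{u\in A}[\varphi(A\setminus\{u\})-\varphi(A)]-h|A|\varphi(A).
\]

\begin{lemma}\label{comp}
Let $\lambda,r,h>0$. If $\varphi$ is bounded, $\varphi(\emptyset)=1$ and
$\cL\varphi\le0$, then $f\le\varphi$. Moreover, $F(\lambda,r,h)$ is
continuously differentiable and $\lambda F_\lambda+rF_r+hF_h=0$.
\end{lemma}

\begin{proof}
For $A\ne\emptyset$ write $\cL\varphi=\nu\,(Q\varphi-\varphi)$ with
\[
\nu(A)=\lambda\sum_{u\in A,\,v\notin A}J(u,v)+(r+h)|A| .
\]
The kernel $Q$ is nonnegative, and its row sums are at most
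$c_0=(\lambda+r)/(\lambda+r+h)<1$. From $f-\varphi\le Q(f-\varphi)$ we get
$\sup(f-\varphi)_+\le c_0\sup(f-\varphi)_+$, so $f\le\varphi$.

Next, $1-F$ is the sum of the $Q$-weights of all paths from a singleton to
$\emptyset$. The paths of length $n$ have total weight at most $c_0^n$. The
logarithmic derivatives of each such weight in $\lambda,r,h$ are bounded by
$n/\lambda$, $n/r$, $n/h$. Hence the differentiated series converge locally
uniformly. Finally, $Q$ is unchanged when the three rates are multiplied by a
common factor, which gives the identity.
\end{proof}

\section{What is optimal?}

Fix a \emph{window} $0<a<b<1$, and write $\bar x=1-x$. Following \cite{KC},
let $h_x$ be the stimulus at which the response has covered the fraction $x$
of its available span, that is, $F(\lambda,h_x)=\theta+x(1-\theta)$. The
\emph{dynamic range}, in decibels, is
\[
\Delta(\lambda)=10\log_{10}R(\lambda),\qquad R(\lambda)=h_b/h_a .
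\]
The customary window is $(0.1,0.9)$, for which uncoupled units have $R=81$.
By \eqref{dual}, $h_x$ solves $\EE[e^{-hT}\mid T<\infty]=1-x$. So $\Delta$
also measures how widely the sizes of finite avalanches are spread over
scales. Put $\Delta_c=\lim_{\lambda\uparrow\lc}\Delta(\lambda)$.

\begin{theorem}\label{main}
There are positive functions $\varepsilon_1(a,b)$ and $\varepsilon_2(\lc)$
with the following property. Take a homogeneous network with $\lc<\infty$, and
suppose that one of these conditions holds:
\begin{itemize}
\item[(i)] $(a,b)=(0.1,0.9)$ and $\lc\le1.02$;
\item[(ii)] the window is arbitrary and $\lc\le1+\varepsilon_1(a,b)$;
\item[(iii)] the network is arbitrary, $\bar a\le\varepsilon_2(\lc)$ and
$\bar b\le\bar a/2$.
\end{itemize}
Then $\Delta_c$ exists, and there is $c>0$ such that
\begin{equation}\label{cusp}
\Delta(\lambda)\le\Delta_c-c\,\min\{|\lambda-\lc|,1\}
\qquad\text{for all }\lambda\ge0 .
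\end{equation}
If $\theta(\lc)=0$, then $\Delta_c=\Delta(\lc)$, so $\lc$ is the unique
maximizer of the dynamic range.
\end{theorem}

Condition (i) covers the following networks.
\begin{enumerate}
\item The lattice $\mathbb Z^d$, in \emph{every} dimension $d\ge1$, with equal
weights up to a sufficiently large finite range. Indeed $\lc\to1$ as the range
grows \cite{BDS}.
\item The nearest-neighbor lattice $\mathbb Z^d$ for large $d$. Here
$\lc\le(1+\pi_d)/(1-\pi_d)$, where $\pi_d\sim1/(2d)$ is the return probability
of simple random walk \cite{Xue}. So $\pi_d\le1/101$ suffices.
\item Regular trees of degree $D\ge102$, since $\lc\le D/(D-2)$
\cite{Pemantle}.
\end{enumerate}
Condition (iii) also covers the nearest-neighbor lattices $\mathbb Z$,
$\mathbb Z^2$ and $\mathbb Z^3$. In all these examples $\theta(\lc)=0$
\cite{BGrim,BGray,Pemantle}. On the nearest-neighbor lattices
$\lc\ge2d/(2d-1)$ \cite{Liggett}, so wherever the theorem applies to them,
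unit amplification is strictly suboptimal.

Some condition linking the network to the window is necessary.

\begin{theorem}\label{counter}
For every window there are a coupling $\lambda_1$ and a sequence of
homogeneous networks, each with symmetric weights and finite degree, such
that:
\begin{itemize}
\item the critical couplings lie in a compact subset of $(\lambda_1,\infty)$;
\item $\Delta_c$ and $\Delta(\lc)$ stay bounded;
\item $\Delta(\lambda_1)\to\infty$.
\end{itemize}
\end{theorem}

\section{The response always lies between two mean fields}

Write $\omega(\rho)=\rho/(1-\rho)$. The mean-field response
$F^{\rm mf}(\lambda,h)$ is the root in $(0,1)$ of $\omega(F)=h+\lambda F$. It
increases with $\lambda$.

\begin{theorem}\label{state}
On every homogeneous network with $\lc<\infty$, and for all $\lambda,h>0$,
\begin{align}
\lambda F_\lambda+hF_h&\le\omega(F)\,F_h,\label{I}\\
F(1-F)&\le hF_h+\lambda FF_\lambda .\label{II}
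\end{align}
Moreover,
\begin{gather}
F^{\rm mf}(\lambda/\lc,h)\le F(\lambda,h)\le F^{\rm mf}(\lambda,h),
\label{sand}\\
(1-\lc/\lambda)_+\le\theta(\lambda)\le(1-1/\lambda)_+ .\label{theta}
\end{gather}
\end{theorem}

Both \eqref{I} and \eqref{II} are equalities for $F^{\rm mf}$. At $\lc$ the
theorem gives $F^2/(1-F)\ge h$: no homogeneous critical network responds more
weakly than the mean-field one.

The upper bounds in \eqref{sand} and \eqref{theta} are classical. Differential
inequalities of this type go back to Aizenman and Barsky \cite{AB}. For the
contact process, Aizenman and Jung \cite{AJ} proved $F_\lambda\le FF_h$, which
\eqref{I} refines. They also proved \eqref{II} with $2\lambda^2F+h\lambda$ in
place of $\lambda F$. We shall see that the factor two matters. For processes
on groups, Swart \cite{Swart} proved $\theta\ge\phi(\gamma)$ with
$\gamma=1-\lc/\lambda$, where $\phi(\gamma)=\gamma-\gamma^2/2+O(\gamma^3)$ and
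$\phi<1-e^{-2}$. In \eqref{theta} this becomes $\theta\ge\gamma$. Swart's idea,
developed further in \cite{CS}, is to apply a nonlinear map to a harmonic
function with bounded increments and to pay for it by changing the rates. We
borrow that idea and apply it to $f$ itself, in the presence of a stimulus.

\begin{proof}
Fix $\lambda,h>0$, and put $\rho=F(\lambda,h)$. For a finite set $A$ let
\[
\xi_v=\frac{f(A\cup\{v\})}{f(A)}\quad(v\notin A),\qquad
\zeta_u=\frac{f(A\setminus\{u\})}{f(A)}\quad(u\in A).
\]
By \eqref{harris}, $1-\rho\le\xi_v\le1$ and $1\le\zeta_u\le1/(1-\rho)$. The
equation $\cL f=0$ reads
\begin{equation}\label{bal}
-\lambda\sum_{u\in A,\,v\notin A}J(u,v)(1-\xi_v)
+\sum_{u\in A}(\zeta_u-1)-h|A|=0 .
\end{equation}

\emph{Trading recovery for stimulus.} Since $\zeta_u-1\le\omega(\rho)$, we
have $\cL_{\lambda,\,1+\eta,\,h+\eta\omega(\rho)}f\le0$ for $\eta>0$.
Lemma~\ref{comp} gives $F(\lambda,1+\eta,h+\eta\omega(\rho))\ge\rho$.
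Differentiating at $\eta=0$ yields $-F_r\le\omega(F)F_h$. By the identity in
Lemma~\ref{comp}, this is \eqref{I}.

\emph{Taking powers.} Let $\rho<\rho'<1$, and define $\kappa>1$ by
$(1-\rho)^\kappa=1-\rho'$. The chord slope $(x^\kappa-1)/(x-1)$ increases with
$x>0$. Comparing with its values at $1-\rho$ and $1/(1-\rho)$ gives
\[
1-\xi_v^\kappa\ge\alpha(1-\xi_v),\qquad
\zeta_u^\kappa-1\le\beta(\zeta_u-1),\qquad
\alpha=\frac{\rho'}{\rho},\quad\beta=\frac{\omega(\rho')}{\omega(\rho)} .
\]
By \eqref{bal}, $\cL_{\lambda/\alpha,\,1/\beta,\,h}(f^\kappa)\le0$.
Lemma~\ref{comp} gives $F(\lambda/\alpha,1/\beta,h)\ge\rho'$. Multiplying all
rates by $\beta$, we obtain
\begin{equation}\label{power}
F\Big(\lambda\,\frac{1-\rho}{1-\rho'},\;
h\,\frac{\omega(\rho')}{\omega(\rho)}\Big)\ge\rho' .
\end{equation}
Equality holds at $\rho'=\rho$. Differentiating there gives
\[
\frac{\lambda F_\lambda}{1-\rho}+\frac{hF_h}{\rho(1-\rho)}\ge1,
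\]
which is \eqref{II}.

\emph{Spontaneous activity.} Take $\lambda'>\lambda>\lc$, and choose $\rho'$
in \eqref{power} so that the first argument equals $\lambda'$. Let
$h\downarrow0$. Then $\rho\to\theta(\lambda)\in(0,1)$, so the second argument
tends to zero. We find
\[
\lambda'(1-\theta(\lambda'))\le\lambda(1-\theta(\lambda))\le\lambda .
\]
Letting $\lambda\downarrow\lc$ proves the lower bound in \eqref{theta}. For a
singleton $A$, \eqref{bal} gives
\begin{equation}\label{single}
0\le\omega(\rho)-h\le\lambda\rho .
\end{equation}
Letting $h\downarrow0$ proves the upper bound in \eqref{theta}. In particular
$\lc\ge1$.

\emph{The effective coupling.} On the open set
$\{\lambda>0,\ \theta(\lambda)<\rho<1\}$, let $H(\rho,\lambda)$ be the
stimulus that produces the response $\rho$. It is continuously differentiable
because $F_h>0$. Define $U$, $k$, $E$ and $G$ by
\begin{equation}\label{defs}
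H=\omega(\rho)\,U,\quad U=1-\lambda(1-\rho)k,\quad
E=(1-\rho)\,\partial_\rho\ln H,\quad G=-\lambda\,\partial_\lambda\ln H .
\end{equation}
Thus $\omega(\rho)=H+\lambda k\rho$, which says that the network responds like
a mean field with coupling $\lambda k$. By \eqref{single}, $0\le k\le1$. Since
$E=(1-F)/(hF_h)$ and $G=\lambda F_\lambda/(hF_h)$, inequalities \eqref{I} and
\eqref{II} say that
\begin{equation}\label{EG}
E-\frac1\rho\;\le\;G\;\le\;\frac1U-1 .
\end{equation}
With $y=\lambda(1-\rho)$, differentiating \eqref{defs} now gives
\begin{equation}\label{mono}
y\lambda k_\lambda=UG-(1-U)\le0,\qquad
y(1-\rho)k_\rho=1-U-U\Big(E-\frac1\rho\Big)\ge0 .
\end{equation}

Fix $\rho$, and let $\Lambda=\inf\{\lambda:\theta(\lambda)\ge\rho\}$. By
\eqref{theta}, $\Lambda\le\lc/(1-\rho)$. The function $\theta$ is
right-continuous, being a decreasing limit of continuous nondecreasing
functions. Hence $H(\rho,\cdot)$ is defined exactly on $(0,\Lambda)$, and
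$F(\Lambda,h)>\rho$ for every $h>0$. It follows that $H\to0$ as
$\lambda\uparrow\Lambda$, and so $k\to1/(\Lambda(1-\rho))\ge1/\lc$. Since $k$
is nonincreasing in $\lambda$, we have $1/\lc\le k\le1$ everywhere. This
proves \eqref{sand}.
\end{proof}

We shall use the last conclusion in the form
\begin{equation}\label{U}
1-\lambda(1-\rho)\;\le\;U(\rho,\lambda)\;\le\;1-s(1-\rho),
\qquad s=\lambda/\lc .
\end{equation}

\section{A way around the critical exponents}

The response is singular at $(\lc,0)$, and the nature of the singularity is
generally unknown. But the dynamic range feels it only through $\theta$, and
for $\theta$ the one-sided bound in \eqref{theta} will be enough. We therefore
treat the baseline as a free variable $t$. Put
\[
\rho_x=1-\bar x(1-t),\qquad
\Psi(\lambda,t)=\ln H(\rho_b,\lambda)-\ln H(\rho_a,\lambda),\qquad
t_*(\lambda)=(1-1/s)_+ .
\]
Then $\ln R(\lambda)=\Psi(\lambda,\theta(\lambda))$ and $t_*\le\theta$. A
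subscript $a$ or $b$ on $U,k,E,G$ means evaluation at $\rho_a$ or $\rho_b$.

In this section and the next we assume $\bar a\lc<1$. This holds in case (i),
and in cases (ii) and (iii) when $\varepsilon_1,\varepsilon_2$ are small. For
$t_*\le t<1$ we then have $\lambda(1-\rho_a)\le\bar a\lc<1$. By \eqref{theta},
$\rho_a>\theta(\lambda)$, so $\Psi$ is continuously differentiable near
$(\lambda,t)$. In particular the limit
$R_c=\lim_{\lambda\uparrow\lc}R(\lambda)=e^{\Psi(\lc,0)}$ exists, and it
equals $R(\lc)$ if $\theta(\lc)=0$.

Far from the transition an explicit bound suffices. Let
\[
\Gamma(z)=\frac{1-\bar bz}{1-\bar az},
\]
which is strictly increasing on $[0,1/\bar a)$.

\begin{lemma}\label{far}
For all $\lambda\ge0$,
\[
R(\lambda)\le R^+(s):=\frac{\bar a}{\bar b}\;
\Gamma\big(\min\{1,1/s\}\big)\;\Gamma\big(\lc\min\{s,1\}\big).
\]
The function $R^+$ increases on $[0,1]$ and decreases on $[1,\infty)$. Also,
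\[
R_c\ge\frac{\bar a}{\bar b}\,\Gamma(1)\,\frac{1-\bar b\lc}{a}.
\]
\end{lemma}

\begin{proof}
At $\lambda=0$ we have $h_x=\omega(x)$, and the first bound is an equality.
For $\lambda>0$, \eqref{defs} gives
\begin{equation}\label{ratio}
e^{\Psi(\lambda,t)}=\frac{\bar a}{\bar b}\,\Gamma(1-t)\,\frac{U_b}{U_a}.
\end{equation}
Take $t=\theta$. By \eqref{mono}, $k_b\ge k_a$, and therefore
$U_b/U_a\le\Gamma(\lambda(1-\theta)k_a)$. Now use $k_a\le1$ and
$1-\theta\le\min\{1,1/s\}$. The monotonicity of $R^+$ follows from that of
$\Gamma$. For the last bound, insert \eqref{U} into \eqref{ratio} at
$(\lc,0)$.
\end{proof}

Near the transition we need three slopes. They describe amplification at a
fixed baseline, masking at a fixed coupling, and the two effects combined.

\begin{lemma}\label{near}
For $\lambda>0$ and $t_*\le t<1$,
\begin{align}
\lambda\Psi_\lambda&\ge E_a+1-\frac1{\rho_a}-\frac1{U_b},\label{s1}\\
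(1-t)\Psi_t&\le\frac1{\rho_b}+\frac1{U_b}-1-E_a,\label{s2}\\
\lambda\Psi_\lambda+(1-t)\Psi_t&\le\frac1{\rho_b}+\frac1{U_a}-1-E_a.\label{s3}
\end{align}
Furthermore, whenever $\theta(\lambda)\le\rho'<\rho<1$,
\begin{equation}\label{chord}
E(\rho,\lambda)\ge
\frac{1-H(\rho',\lambda)/H(\rho,\lambda)}{\ln[(1-\rho')/(1-\rho)]},
\end{equation}
with the convention $H(\theta(\lambda),\lambda)=0$.
\end{lemma}

\begin{proof}
We have $\lambda\Psi_\lambda=G_a-G_b$ and $(1-t)\Psi_t=E_b-E_a$. So
\eqref{s1}--\eqref{s3} follow from \eqref{EG}. By \eqref{dual} and H\"older's
inequality, $w=-\ln(1-F)$ is an increasing concave function of $h$. Hence $H$
is convex in $w$. Since $E=\partial_w\ln H$, comparing the tangent with a
chord gives \eqref{chord}.
\end{proof}

The derivative of $\Psi(\lambda,t_*(\lambda))$ with respect to $\ln s$ is the
left side of \eqref{s1} when $s<1$, and the left side of \eqref{s3} when
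$s>1$. To prove \eqref{cusp}, it is enough to find $s_-<1<s_+$ and $c'>0$ with
three properties:
\begin{itemize}
\item[(A)] $R^+(s_-)<R_c$ and $R^+(s_+)<R_c$.
\item[(B)] $\Psi(\lambda,t_*(\lambda))\le\ln R_c-c'|s-1|$ for
$s_-\le s\le s_+$.
\item[(C)] $\Psi_t\le0$ for $1\le s\le s_+$ and $t_*\le t\le\theta(\lambda)$.
\end{itemize}
Indeed, outside $[s_-,s_+]$, property (A) and Lemma~\ref{far} give a uniform
gap. Inside, $\ln R(\lambda)\le\Psi(\lambda,t_*(\lambda))$. This follows from
(C) when $s\ge1$, and from $\theta=t_*=0$ when $s<1$. Then (B) applies.

\section{The widest range is critical}

We now prove Theorem~\ref{main} by checking (A)--(C) in each case.

\paragraph{Case (i): the customary window.}
Take $s_-=0.97$ and $s_+=1.028$. For $t\ge t_*$, \eqref{U} and $\lc\le1.02$
give
\[
U_a\ge0.082,\qquad U_b\ge0.898,\qquad\rho_b\ge0.9 .
\]

For (A), Lemma~\ref{far} gives $R_c\ge81\cdot8.98>727$, whereas
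\[
R^+(s_-)\le81\cdot\frac{0.90106}{0.10954}<667,\qquad
R^+(s_+)\le9\cdot\frac{0.928}{0.128}\cdot\frac{0.898}{0.082}<715 .
\]

For (B), set $t=t_*$ and use \eqref{chord} with $\rho=\rho_{0.1}$ and
$\rho'=\rho_{0.05}$. This is allowed by \eqref{theta}, because
$\lambda(1-\rho')\le0.95\lc<1$. The denominator in \eqref{chord} is
$\ln(19/18)<1/18.49$.

If $0.97\le s\le1$, then \eqref{U} gives
\[
\frac{H(\rho',\lambda)}{H(\rho,\lambda)}
\le\frac9{19}\cdot\frac{1-0.95s}{1-0.918s}
\le\frac9{19}\cdot\frac{0.0785}{0.10954}<0.34 ,
\]
since the middle expression decreases in $s$. So $E_a>12.2$, and \eqref{s1}
gives $\lambda\Psi_\lambda>12.2+1-10-1.12>2$. Hence
$\Psi(\lambda,0)\le\ln R_c-2(1-s)$.

If $s=1+\sigma$ with $0\le\sigma\le0.028$, then
$\omega(\rho_x)=(x+\sigma)/\bar x$, and \eqref{U} gives
$U(\rho',\lambda)\le0.05$. Therefore
\[
\frac{H(\rho',\lambda)}{H(\rho,\lambda)}
\le\frac{0.05}{0.082}\cdot\frac{18}{19}\cdot\frac{0.05+\sigma}{0.1+\sigma}
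\le0.578\,(0.5+5\sigma).
\]
So $E_a\ge13.14-54\sigma$, and the right side of \eqref{s3} is at most
\[
1.112+12.196-1-13.14+54\sigma\le-0.83+54\sigma .
\]
Dividing by $s\in[1,1.028]$, we find that the derivative of
$\Psi(\lambda,t_*(\lambda))$ in $\sigma$ is at most $-0.8+54\sigma$.
Integration gives
\[
\Psi(\lambda,t_*(\lambda))-\ln R_c\le-0.8\sigma+27\sigma^2\le-0.04\sigma .
\]

For (C), use \eqref{chord} with $\rho=\rho_a$ and $\rho'=\theta$. Since
$t\le\theta$, we get $E_a\ge1/\ln(10/9)>9$. The right side of \eqref{s2} is
then negative.

\paragraph{Case (ii): any window.}
Let $(\lambda,\lc)\to(1,1)$. All limits in this paragraph are uniform over
networks and over $t\in[t_*,\theta]$. By \eqref{theta}, $t\to0$. By \eqref{U},
both $\rho_x$ and $U(\rho_x,\lambda)$ tend to $x$, so
$H(\rho_x,\lambda)\to x^2/(1-x)$ for each fixed $x\in(0,1)$. Apply
\eqref{chord} with $\rho=\rho_a$ and $\rho'=\rho_x$, and then let
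$x\uparrow a$. This gives
\[
\liminf E_a\ge(1-a)\,\frac{d}{dx}\ln\frac{x^2}{1-x}\bigg|_{x=a}=\frac2a-1 .
\]
Put $m=1/a-1/b>0$. Lemma~\ref{near} now yields
\begin{equation}\label{limit}
\begin{gathered}
\lambda\Psi_\lambda\ge m-o(1),\qquad(1-t)\Psi_t\le-2m+o(1),\\
\lambda\Psi_\lambda+(1-t)\Psi_t\le-m+o(1).
\end{gathered}
\end{equation}
So there is $\eta=\eta(a,b)>0$ such that (B) and (C) hold with
$s_\pm=1\pm\eta$ whenever $\lc\le1+\eta$.

Now fix $\eta$ and let $\lc\to1$. The lower bound on $R_c$ in Lemma~\ref{far}
tends to $(\bar a/\bar b)\Gamma(1)^2$. The values $R^+(s_-)$ and $R^+(s_+)$
tend to
\[
\frac{\bar a}{\bar b}\,\Gamma(1)\,\Gamma(1-\eta)\qquad\text{and}\qquad
\frac{\bar a}{\bar b}\,\Gamma\Big(\frac1{1+\eta}\Big)\Gamma(1),
\]
and both are strictly smaller. Thus (A) holds when $\varepsilon_1(a,b)$ is
small enough.

\paragraph{Case (iii): any network.}
Take $s_-=1/2$ and $s_+=2$. Below, $\lambda\le2\lc$, and the implicit
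constants depend only on $\lc$. Fix a unit $o$, and let
$f_2(h)=\sum_vJ(o,v)f(\{o,v\})$. The equation $\cL f(\{o\})=0$ is
\[
1-F=\frac{1+\lambda f_2}{1+\lambda+h}.
\]
When the chain starts from two units, $T$ is at least the sum of their
independent lifetimes. So $f_2\le(1+h)^{-2}$. Since $ze^{-z}\le e^{-z/2}$, we
also have $h|f_2'(h)|\le f_2(h/2)$. For large $h$ it follows that
\[
\frac1{1-F}=1+\lambda+h+O(h^{-1}),\qquad
\frac1E=\frac{hF_h}{1-F}=\frac h{1+\lambda+h}+O(h^{-2}).
\]
By \eqref{single}, $H\sim1/(1-\rho)$ as $\rho\to1$. Hence
\begin{align*}
U&=1-\lambda(1-\rho)+O\big((1-\rho)^2\big),\\
E&=1+(1+\lambda)(1-\rho)+O\big((1-\rho)^2\big).
\end{align*}

Put $p=(1-t)(\bar a-\bar b)$. Up to errors $O(\bar a^2)$, the right sides of
\eqref{s1}, \eqref{s2} and \eqref{s3} are $\lambda p$, $-(1+\lambda)p$ and
$-p$. For $t\le\theta$, \eqref{theta} gives $1-t\ge1/(2\lc)$, so
$p\ge\bar a/(4\lc)$. Also $\lambda\ge1/2$ when $s\ge s_-$. This proves (B) and
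(C) for small $\bar a$.

For (A), note that $\ln\Gamma(z)=(\bar a-\bar b)z+O(\bar a^2)$ for
$0\le z\le\lc$. Using \eqref{ratio} and $\lc\ge1$, we get
\begin{align*}
\ln R_c&=\ln(\bar a/\bar b)+(\bar a-\bar b)(1+\lc)+O(\bar a^2),\\
\ln R^+(s_\pm)&\le\ln(\bar a/\bar b)+(\bar a-\bar b)(\tfrac12+\lc)
+O(\bar a^2).
\end{align*}
Since $\bar a-\bar b\ge\bar a/2$, (A) holds for small $\bar a$. This completes
the proof of Theorem~\ref{main}.\qed

\medskip
Equation \eqref{limit} explains why sharp constants were needed. Near mean
field, the coupling improves $\ln R$ at rate $m$, and spontaneous activity
spoils it at rate $2m$. The peak is pinned to the transition because $\theta$
rises with a slope greater than $1/2$. The inequality of \cite{AJ} guarantees
only the borderline slope $1/2$ in this limit.

\section{Modular networks can do better below criticality}

The exceptions consist of tight modules joined by very weak links. Each module
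becomes extremely sensitive long before the whole network can sustain activity.
At the global transition the modules behave as single two-state units, and the
advantage is lost. The construction is a household epidemic model, and $K$
below is its usual threshold parameter \cite{Ball}. In contrast with
\cite{MM,TCG}, there is no disorder.

Consider first an isolated module of $n$ units, with weights $1/(n-1)$ and
coupling $\mu$. Let $F_n(\mu,h)$ be its response, and let
$\chi_n(\mu)=\EE T=\partial_hF_n(\mu,0)$ be its mean avalanche size.

\begin{lemma}\label{module}
Let $\mu_0>1$ and $0<\rho<1-1/\mu_0$. There are $c,C>0$ such that, for all
large $n$ and all $\mu\ge\mu_0$,
\[
\chi_n(\mu)\ge e^{cn},\qquad F_n\big(\mu,C/\chi_n(\mu)\big)\ge\rho .
\]
\end{lemma}

\begin{proof}
The number $j$ of active units is a birth-and-death chain. Its stationary
weights are $1$ for $j=0$ and $hw_j$ for $j\ge1$, where
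\[
w_j=\binom nj\prod_{i=1}^{j-1}\Big(h+\frac{\mu i}{n-1}\Big),\qquad
\frac{w_{j+1}}{w_j}\ge\mu_0\Big(1-\frac jn\Big)\frac j{j+1}.
\]
Thus $\chi_n=\sum_j(j/n)\,w_j|_{h=0}\le\sum_jw_j$. So the event $j\ge1$ has
probability at least $h\chi_n/(1+h\chi_n)$.

Choose $\rho<\rho'<\rho''<1-1/\mu_0$. There are $g>1$ and $j_0$ such that, for
large $n$, the ratio $w_{j+1}/w_j$ is at least $g$ for $j_0\le j\le\rho''n$,
and at least $1/4$ for $j<j_0$. Since $w_1=n$, the mean $\chi_n$ grows
exponentially. The same ratios show that, given $j\ge1$, the probability of
$j\le\rho'n$ tends to zero uniformly in $\mu\ge\mu_0$ and $h>0$. Therefore
\[
F_n\ge(\rho'-o(1))\,\frac{h\chi_n}{1+h\chi_n},
\]
and a large $C$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Choose $\varepsilon>0$ with
\[
(1+\varepsilon)a<-\ln(1-a),\qquad2\varepsilon<a,\qquad b+2\varepsilon<1 .
\]
Then choose $\lambda_1$ and $\mu_0$ with
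\[
a<1-1/\lambda_1<b<b+2\varepsilon<1-1/\mu_0 .
\]
In particular $\lambda_1<\mu_0$.

\emph{The network.} Place a module of $n$ units at every vertex of the
$D$-regular tree. Give weight $(1-\delta)/(n-1)$ to pairs in the same module,
and weight $\delta/(Dn)$ to pairs in adjacent modules. Write
\[
\mu=\lambda(1-\delta),\qquad K(\lambda)=\lambda\delta\,\chi_n(\mu).
\]
The ratio $K(\lambda)/\lambda$ is nondecreasing. Put
$\mu_*=(1+\varepsilon)\mu_0$, and define $\delta$ by
\[
\frac{\delta}{1-\delta}\,\mu_*\chi_n(\mu_*)=1+\varepsilon .
\]
Then $\lambda_*=\mu_*/(1-\delta)$ satisfies $K(\lambda_*)=1+\varepsilon$. By
Lemma~\ref{module}, $\delta\to0$ as $n\to\infty$.

\emph{Two bounds on the response.} Deleting the links between modules gives
\begin{equation}\label{below}
F(\lambda,h)\ge F_n(\mu,h).
\end{equation}
In the other direction, restrict $f$ to subsets of one module. By
\eqref{harris}, the terms of $\cL f(A)$ that involve other modules sum to at
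least $-\lambda\delta F|A|f(A)$. So this restriction satisfies the hypothesis
of Lemma~\ref{comp} for the isolated module with stimulus $h+\lambda\delta F$.
Hence $F\le F_n(\mu,h+\lambda\delta F)$. Jensen's inequality in \eqref{dual}
then gives
\begin{equation}\label{above}
-\ln(1-F)\le\chi_n(\mu)\,h+K(\lambda)\,F .
\end{equation}

\emph{The critical point.} Letting $h\downarrow0$ in \eqref{above} gives
$\theta+\theta^2/2\le K\theta$. Thus $\theta=0$ for
$\lambda<\lambda_*/(1+\varepsilon)$, and $\theta\le2\varepsilon$ for
$\lambda\le\lambda_*$.

We next choose $D=D(n)$ so that $\theta(\lambda_*)>0$. Start the chain $A_t$
from one unit, and root the tree at its module. Between modules, keep only the
first transmission from a parent to each of its children. This produces a
subset of the original chain. The modules reached form a Galton--Watson
process, whose mean offspring number is at least
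\[
(D-1)\,\EE\big[1-e^{-\lambda_*\delta T/D}\big],
\]
where $T$ is the avalanche size in an isolated module. As $D\to\infty$ this
tends to $K(\lambda_*)>1$. For large $D$, infinitely many modules are
therefore reached with positive probability. Since the chain does not explode,
it then survives. We conclude that
\[
\frac{\mu_0}{1-\delta}\le\lc\le\frac{\mu_*}{1-\delta}.
\]
This proves the first assertion.

\emph{The range at $\lc$.} At $\lambda=\lc$ we have $\mu\ge\mu_0$,
$K\le1+\varepsilon$ and $\theta\le2\varepsilon<a$. From \eqref{above},
\eqref{below} and Lemma~\ref{module},
\[
H(a,\lc)\ge\frac{-\ln(1-a)-(1+\varepsilon)a}{\chi_n(\mu)},\qquad
H(b+2\varepsilon,\lc)\le\frac C{\chi_n(\mu)} .
\]
Both $R(\lc)$ and $\lim_{\lambda\uparrow\lc}R(\lambda)=H(b,\lc)/H(a,\lc)$ are
at most $H(b+2\varepsilon,\lc)/H(a,\lc)$. This ratio is bounded uniformly
in $n$.

\emph{The range at $\lambda_1$.} Here $\theta=0$. By \eqref{U},
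\[
H(b,\lambda_1)\ge\omega(b)(1-\lambda_1\bar b)>0 .
\]
The inner coupling $\lambda_1(1-\delta)$ tends to $\lambda_1$, and
$a<1-1/\lambda_1$. So \eqref{below} and Lemma~\ref{module} give
$H(a,\lambda_1)\le Ce^{-cn}$. Hence $\Delta(\lambda_1)$ grows at least
linearly with the module size.
\end{proof}

\section{Outlook}

The optimality of the critical point is now a theorem on a broad class of
networks with loops, and it is known to fail on others. Both answers occur
among networks whose units are all alike. A single number, the critical
amplification $\lc$, is enough to certify optimality for a given window.

Three limits should be kept in view. First, our units have no refractory state,
unlike those of \cite{KC}. Refractoriness destroys the duality and monotonicity
used here, so we have not proved the claim for that automaton. Second, the
customary window on nearest-neighbor lattices of low dimension remains open. We
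make no claim that the constant $1.02$ is best possible. Third, these are
statements about the stationary response of a model. They say when a network
would gain from tuning itself to criticality. Whether brains do so is a
question for experiment.

\end{document}
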